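# The Distortion-Rate Penalty of Universally Sampled Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lossy compression of a continuous-time stationary Gaussian process from pointwise samples, taken with no anti-aliasing filter at times that are fixed before the spectrum is known. We show that a single sampling set serves all spectra and all bitrates at once. For this set, the ratio between the attainable distortion and Shannon's distortion-rate function is bounded by a function of the number of bits per sample $\bar R$ alone. The bound is finite for every $\bar R$, and it equals $1/(1-2\ln 2\,\bar R)$ below $0.72$ bits per sample. Almost every realization of a Poisson process is such a set, whereas uniform sampling admits no finite bound at any $\bar R$. We next consider samplers that are designed for the spectrum. Their worst-case ratio is $1+2\ln 2\,\bar R+o(\bar R)$ for small $\bar R$ and $2^{2\bar R(1-o(1))}$ for large $\bar R$. Consequently, at high sampling rates, knowing the spectrum does not improve the worst-case loss to first order.

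## I. Introduction

The distortion-rate function (DRF) of an analog source is the least distortion attainable by an encoder that sees the entire waveform. A physical encoder sees samples. It is therefore natural to ask how much is lost when a code of $R$ bits per unit time must be computed from $f_s$ samples per unit time.

Kipnis, Goldsmith and Eldar [1] answered this question for the uniformly sampled Wiener process. They found that the ratio between the optimal distortion and the DRF depends only on the number of bits per sample $\bar R=R/f_s$, and is about $1.18$ at $\bar R=1$. A source with unbounded bandwidth can thus be compressed almost optimally from a number of samples proportional to the number of bits.

That finding relies on the self-similarity of the Wiener process, and it fails for uniform sampling of general sources. Consider
$$X_t=A_t\cos(\pi f_st)+A'_t\sin(\pi f_st),$$
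where $A$ and $A'$ are independent unit-variance Gaussian processes with a flat spectrum on $[-w,w]$, $w<f_s/2$. The samples at the times $m/f_s$ are independent of $A'$, so the distortion is at least $1/2$. The DRF is $2^{-R/(2w)}$, which vanishes as $w\to0$. The loss is therefore unbounded however small $\bar R$ is.

The established remedy is a pre-sampling filter matched to the spectrum [2], [3]. We show that neither the filter nor knowledge of the spectrum at the sampler is needed. With suitable sampling times, the number of bits per sample controls the loss for every stationary Gaussian source.

### A. Contributions

Let $r=(2\ln2)\bar R$. We prove the following.

1. One sampling set of density $f_s$ attains a distortion within a factor $\rho(r)<\infty$ of the DRF, simultaneously for all power spectral densities and all bitrates (Theorem 4). One may take $\rho(r)=1/(1-r)$ for $r<1$, and $\rho(r)=\exp(e^{C(1+r)})$ in general.
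2. If the sampling set may depend on the source, the worst-case factor lies between $1+r-3r^{4/3}$ and $e^r$, and it is at least $e^{r-1}/r$ for $r>1$ (Theorem 6).

Thus $2\ln2\,(1+1/\varepsilon)$ samples per bit always suffice for a relative loss of $\varepsilon$. As $\varepsilon\to0$, the constant $2\ln2$ cannot be lowered, even by a sampler that knows the source.

The main difficulty is the range $r>1$. The usual analyses of random sampling stop at a coupon-collector barrier, which in our setting lies exactly at $r=1$. We pass it by combining Nazarov's form of Turán's lemma with a large deviation bound for successive projections.

### B. Related Works

The distortion of filtered and uniformly sampled stationary Gaussian sources is characterized in [2]. It is shown in [3] that matched filtering attains the DRF at a sampling rate that may be below the Nyquist rate. The limit of dense sampling is studied in [4], and sampling of memoryless vector sources in [5]. To our knowledge, no bound on the sampling loss that is uniform over spectra was known for pointwise samplers.

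Poisson sampling was proposed in [6] as a means of identifying a spectrum without aliasing. Stable sampling in the worst-case sense cannot be universal over all spectra of small measure [7]; our criterion is the mean squared error (MSE). The closest spectrum-blind recovery result is that of Avron et al. [8], which uses $O(s\log^2s)$ random samples for a signal class of statistical dimension $s$. Least squares in a general $s$-dimensional trigonometric space is known to succeed with $O(s\log s)$ random samples [9]. In our setting $s$ is proportional to the time horizon, so these bounds do not give a finite sampling rate.

Several of our tools have earlier sources. The formula in Lemma 3 is the noiseless case of the "upper continuous" approximation to Gaussian process learning curves of Sollich and Halees [10]. They also differentiate with respect to a regularization parameter, as we do in Appendix B. The same formula governs adaptively chosen pivots in [11]. Repeated Monte Carlo estimation of a residual appears in [12], and the successive projections are the randomized Kaczmarz method [13]. The matched sampler of Section V and its error identity come from volume sampling [14], [15].

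Section II defines the problem, and Section III reduces it to estimation on a single block. Section IV proves the universal bound. Section V treats samplers matched to the spectrum, and Section VI concludes.

## II. Problem Formulation

Let $X=\{X_t\}$ be a real, zero-mean, stationary Gaussian process with an integrable power spectral density $S$ and variance $\sigma^2=\int S>0$. Nothing else is assumed about $S$. For $R>0$, the DRF of $X$ is given by reverse waterfilling [16]:
$$D_X(R)=\int_{\mathbb R}\min\{S(\xi),\theta\}\,d\xi,\qquad R=\frac12\int_{\mathbb R}\log_2^+\frac{S(\xi)}{\theta}\,d\xi. \tag{1}$$

A *sampling set of density* $f_s$ is a deterministic set $\Lambda\subset[0,\infty)$ with $|\Lambda\cap[0,\tau]|/\tau\to f_s$. An encoder maps the samples $\{X_t:t\in\Lambda\cap[0,\tau]\}$ to one of at most $2^{\tau R}$ indices, and a decoder maps the index to a waveform $\widehat X$. Both know $\Lambda$ and $S$. We define
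$$D_\Lambda(R)=\limsup_{\tau\to\infty}\ \inf_{\mathrm{enc,\,dec}}\ \frac1\tau\int_0^\tau\mathbb E(X_t-\widehat X_t)^2\,dt. \tag{2}$$
Always $D_\Lambda(R)\ge D_X(R)$. Our goal is to bound the ratio of the two in terms of
$$r\triangleq(2\ln2)\,R/f_s.$$

## III. Preliminaries

### A. The Spectrum of a Block

Fix a block length $T$, and let $n=f_sT$. Set $x(t)=X_{Tt}$ for $t\in\mathbb T=[0,1)$, and regard $\mathbb T$ as a circle. For $y\in L^2(\mathbb T)$, write $\|y\|$ for its norm and $y_j=\int_0^1y(t)e^{-2\pi ijt}dt$ for its Fourier coefficients. With $\operatorname{sinc}v=\sin(\pi v)/(\pi v)$,
$$s_j\triangleq\mathbb E|x_j|^2=\int S(\xi)\operatorname{sinc}^2(T\xi-j)\,d\xi.$$
The $s_j$ are positive, $s_j=s_{-j}$, and $\sum_js_j=\sigma^2$. Define $\theta_T$ and $d_T$ by
$$\sum_j\ln^+(s_j/\theta_T)=rn,\qquad d_T=\sum_j\min\{s_j,\theta_T\}. \tag{3}$$

**Proposition 1.** *As $T\to\infty$, we have $T\theta_T\to\theta$ and $d_T\to D_X(R)$.*

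*Proof:* See Appendix A. ∎

### B. From Estimation to Coding

For a finite set $\Gamma\subset\mathbb T$, let $e_j(\Gamma)$ be the minimal MSE in estimating $x_j$ from $\{x(t):t\in\Gamma\}$. We identify a set of $N$ points with an increasing tuple in $[0,1)^N$.

We say that $\Lambda$ has *block law* $Q$ at length $T$ if the empirical distributions of the patterns
$$\Gamma_l=\{t\in[0,1):(l+t)T\in\Lambda\},\qquad l=0,1,\dots,$$
converge weakly to $Q$. In that case we write $\epsilon_j=\mathbb E_Q\,e_j(\Gamma)$.

**Proposition 2.** *If $\Lambda$ has block law $Q$ at length $T$, then*
$$D_\Lambda(R)\le d_T+\sum_j\Big(1-\frac{\theta_T}{s_j}\Big)^+\epsilon_j. \tag{4}$$

*Proof:* See Appendix A. ∎

The code behind (4) is of the estimate-and-compress type used in [1].

### C. Minimal MSE under Poisson Sampling

Let $Q$ be the Poisson process of intensity $n$ on $\mathbb T$. It is a union of independent Poisson *batches* with any intensities that sum to $n$. Any estimator built from these batches gives an upper bound on $\epsilon_j$.

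A *residual* is a difference $y=x-\hat x$, where $\hat x$ is a continuous function computed from earlier batches and $\mathbb E\|y\|^2<\infty$. A residual is independent of the next batch, and its values on that batch are observed.

Given a residual $y$ and a new batch $\Gamma$ of intensity $\nu$, set
$$\tilde y_j=\frac1\nu\sum_{t\in\Gamma}y(t)e^{-2\pi ijt}.$$
Conditionally on $y$, this variable has mean $y_j$ and variance $\|y\|^2/\nu$. Suppose that $\mathbb E|y_j|^2\le b_j$ and $\mathbb E\|y\|^2\le m$, and let $h_j=b_j/(b_j+m/\nu)$. Then
$$\mathbb E|y_j-h_j\tilde y_j|^2\le(1-h_j)^2b_j+h_j^2\frac m\nu=\frac{b_j}{1+\nu b_j/m}. \tag{5}$$

**Lemma 3.** *If $\gamma>0$ and $\sum_j\ln(1+\gamma s_j)\le n$, then $\epsilon_j\le s_j/(1+\gamma s_j)$ for every $j$.*

*Proof:* Let $b_j(\gamma)=s_j/(1+\gamma s_j)$ and $m(\gamma)=\sum_jb_j(\gamma)$. Suppose that a residual satisfies $\mathbb E|y_j|^2\le b_j(\gamma')$ for all $j$, as $x$ does with $\gamma'=0$. Take a batch of intensity $m(\gamma')\Delta$, and subtract $\sum_jh_j\tilde y_je^{2\pi ijt}$ from $y$. This function is continuous because $\sum_jh_j<\infty$. By (5), the new residual satisfies the same bounds with $\gamma'+\Delta$ in place of $\gamma'$.

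Repeat this step along a partition of $[0,\gamma]$. The total intensity is a Riemann sum for
$$\int_0^\gamma m(\gamma')\,d\gamma'=\sum_j\ln(1+\gamma s_j).$$
If this integral is less than $n$, a fine enough partition proves the claim. The case of equality follows by continuity in $\gamma$. ∎

### D. The Turán–Nazarov Inequality

For a finite set $J\subset\mathbb Z$, let $H_J$ be the span of $\{e^{2\pi ijt}:j\in J\}$. We use the following theorem of Nazarov [17], which is also stated in [18, Thm. 10]. There is an absolute constant $C_0\ge1$ such that, for every $J$, every $g\in H_J$ and every measurable $F\subset\mathbb T$ with $|F|\le2/3$,
$$\|g\|^2\le e^{C_0|J||F|}\int_{\mathbb T\setminus F}|g(t)|^2dt. \tag{6}$$
The bound depends on the number of frequencies and not on their locations.

## IV. A Universal Distortion-Sampling-Bitrate Bound

**Theorem 4.** *There is an absolute constant $C$ with the following property. Fix $f_s>0$. Almost every realization $\Lambda$ of a Poisson process of rate $f_s$ on $[0,\infty)$ is a sampling set of density $f_s$ that satisfies, simultaneously for all sources $X$ of Section II and all $R>0$,*
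$$D_\Lambda(R)\le\frac{D_X(R)}{1-r}\qquad\text{if }r<1, \tag{7}$$
*and*
$$D_\Lambda(R)\le\exp\big(e^{C(1+r)}\big)\,D_X(R)\qquad\text{for every }r. \tag{8}$$

The blocks of a Poisson process are i.i.d., and the empirical measures of i.i.d. variables converge weakly almost surely. Hence almost every $\Lambda$ has density $f_s$ and has the Poisson block law at every integer length $T$. This event involves neither $X$ nor $R$. We fix such a $\Lambda$ and prove the two bounds in turn.

### A. High Sampling Rates

*Proof of (7):* For all $s,\gamma>0$,
$$\ln(1+\gamma s)\le\ln^+(s/\theta_T)+\gamma\min\{s,\theta_T\}.$$
By (3), it follows that $\gamma=(1-r)n/d_T$ satisfies the hypothesis of Lemma 3. Hence $\epsilon_j\le1/\gamma$. Since $(1-\theta_T/s)^+\le\ln^+(s/\theta_T)$, Proposition 2 gives
$$D_\Lambda(R)\le d_T+\frac{rn}{\gamma}=\frac{d_T}{1-r}.$$
Let $T\to\infty$ and apply Proposition 1. ∎

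For example, at ten samples per bit the loss is below $17\%$ for every spectrum.

### B. Low Sampling Rates

The pole of (7) at $r=1$ cannot be removed by the same method. Lemma 3 uses only that the basis is orthonormal and has modulus one, so it also holds for the Walsh system.

In that system, a flat spectrum on the first $k=2^m$ functions describes a process that takes i.i.d. values on $k$ equal cells. A cell receives no sample with probability $e^{-n/k}$, while the waterfilling distortion at unit variance is $e^{-rn/k}$. For $r>1$, the ratio of the two is unbounded as $n/k\to\infty$.

The next lemma shows that trigonometric polynomials do better. Their error exponent per sample and per dimension can be made as large as desired, uniformly over frequency sets.

**Lemma 5.** *Let $B\ge2$ be an integer, and set*
$$M=4e^{C_0B}\ln(4B),\qquad\Omega=1+4BMe^{BM}.$$
*Let $J\subset\mathbb Z$ have $k\ge2B$ elements, and let $y$ be a residual. From a new batch of intensity $(2M+1)k$ one can compute $\hat y\in H_J$ such that*
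$$\mathbb E\|y-\hat y\|^2\le4e^{-BM/4}\,\mathbb E\|y\|^2+\Omega\sum_{j\notin J}\mathbb E|y_j|^2. \tag{9}$$

*Proof:* See Appendix B. ∎

We apply the lemma to the level sets of the spectrum, from the highest to the lowest.

*Proof of (8):* Take $B=\lceil48r\rceil+1$ and $L=BM/8$. Since $L>\ln8$, we have $4e^{-BM/4}\le\frac12e^{-L}$.

Let $I$ be the least positive integer with $\theta_Te^{IL}\ge\sigma^2$. By Proposition 1, $I=O(\ln T)$. For $1\le i\le I$ define the nested sets
$$J_i=\{j:s_j>\theta_Te^{iL}\}\cup\{1,\dots,2B\}.$$
Every $j\notin J_i$ satisfies $s_j\le e^{iL}\min\{s_j,\theta_T\}$, and hence
$$\sum_{j\notin J_i}s_j\le e^{iL}d_T. \tag{10}$$

Start from the residual $x$. Its mean energy is $m_I=\sigma^2$, which is at most $e^{IL}d_T$ because every $s_j\le\theta_Te^{IL}$. For $i=I-1,\dots,1$, apply Lemma 5 with $J=J_i$ and subtract the estimate. Denote the mean energy of the new residual by $m_i$.

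All estimates subtracted before step $i$ lie in $H_{J_i}$, so the coefficients outside $J_i$ are still those of $x$. By (9) and (10),
$$m_i\le\tfrac12e^{-L}m_{i+1}+\Omega e^{iL}d_T.$$
Downward induction gives $m_i\le2\Omega e^{iL}d_T$.

By (3), the total intensity used is at most
$$3M\sum_{i=1}^{I}|J_i|\le3M\Big(\frac{rn}{L}+2BI\Big)=\frac{24r}{B}\,n+O(\ln T).$$
Since $24r/B\le1/2$, this is at most $n$ for large $T$. For such $T$ we have $\sum_j\epsilon_j\le m_1$, and Proposition 2 gives
$$D_\Lambda(R)\le(1+2\Omega e^L)\,d_T\le e^{3BM}d_T.$$
Finally, $3BM\le e^{C(1+r)}$ for an absolute constant $C$. Let $T\to\infty$. ∎

## V. Samplers Matched to the Spectrum

We now let the sampling set depend on the source and on the bitrate. Define
$$\rho^\star(r)=\sup_X\ \inf_\Lambda\ \frac{D_\Lambda(R)}{D_X(R)},$$
where $\Lambda$ ranges over all sampling sets of density $f_s$. By a change of time scale, this quantity depends on $(f_s,R)$ only through $r$. It is a lower bound on the worst-case ratio of any universal set.

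**Theorem 6.** *For every $r>0$,*
$$1+r-3r^{4/3}\le\rho^\star(r)\le e^r=2^{2\bar R}.$$
*Moreover, $\rho^\star(r)\ge e^{r-1}/r$ for $r>1$.*

*Proof:* See Appendix C. ∎

*High sampling rates:* By (7) and Theorem 6, the worst-case ratio of the universal set and $\rho^\star(r)$ are both $1+r+o(r)$ as $r\to0$. The universal set is therefore minimax optimal to first order, even among samplers that know the spectrum.

*Low sampling rates:* As $r\to\infty$, we have $\ln\rho^\star(r)=r-O(\ln r)$. Some growth in (8) is thus unavoidable, although (8) is far larger than this lower bound.

## VI. Conclusions

For stationary Gaussian sources, we showed that the loss due to pointwise sampling is bounded in terms of the number of bits per sample, and that one fixed sampling set achieves such a bound for all spectra and bitrates. We also determined the worst-case loss to first order at high sampling rates, and its exponent at low sampling rates when the spectrum is known.

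We have not determined the growth of the best universal constant for large $r$. Our upper bound is doubly exponential, and our lower bound is singly exponential. The lower bounds concern sampling times fixed in advance, and do not address samplers that adapt to the observed values.

## Appendix A

### Proof of Proposition 1

Define the step function $S_T(\xi)=Ts_j$ for $|T\xi-j|<1/2$. The linear map $S\mapsto S_T$ is positive. It preserves integrals because $\sum_j\operatorname{sinc}^2(v-j)=1$, so it is a contraction on $L^1$.

If $S$ is continuous with compact support, then $S_T\to S$ pointwise, and hence in $L^1$ by Scheffé's lemma. By density, $S_T\to S$ in $L^1$ for every $S$.

The equations (3) read
$$\int\ln^+\frac{S_T}{T\theta_T}=(2\ln2)R,\qquad d_T=\int\min\{S_T,T\theta_T\}.$$
For each $\vartheta>0$, the functions $\ln^+(s/\vartheta)$ and $\min\{s,\vartheta\}$ are Lipschitz in $s$. Their integrals at $S_T$ therefore converge to those at $S$. Both integrals are monotone in $\vartheta$. The limits are continuous in $\vartheta$, and the first is strictly decreasing near $\theta$. The two claims follow. ∎

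### Proof of Proposition 2

We first record a quantization fact. Let $0<\alpha<1$, and let $Y\in\mathbb R^N$ be centered Gaussian with $\mathbb E|Y|^2=O(N)$. Then there are codebooks with at most $\alpha^{-N/2}$ words and mean squared error at most
$$\alpha\,\mathbb E|Y|^2+o(N). \tag{11}$$

To see this, fix $\alpha'\in(\alpha,1)$ and an integer $1/\delta$. A ball of radius $\varrho$ can be covered by $(\alpha')^{-N/2}e^{o(N)}$ balls of radius $\sqrt{\alpha'}\varrho$ [19]. Take the centers of such coverings for $\varrho^2=\delta N,2\delta N,\dots,N/\delta$, together with the origin. If $|Y|^2\le N/\delta$, the squared error is at most $\alpha'(|Y|^2+\delta N)$. The remaining event contributes at most $\delta\,\mathbb E|Y|^4/N=O(\delta N)$. Letting $\alpha'\downarrow\alpha$ and $\delta\downarrow0$ proves (11).

Now consider a horizon that contains $\ell$ complete blocks. The incomplete block is reconstructed as zero, at a vanishing cost. Let $x_j^{(l)}$ be the $j$th coefficient of block $l$, and let $Y_j^{(l)}$ be its conditional mean given all the samples. By stationarity,
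$$\bar e_j\triangleq\frac1\ell\sum_{l<\ell}\mathbb E|x_j^{(l)}-Y_j^{(l)}|^2\le\frac1\ell\sum_{l<\ell}e_j(\Gamma_l).$$
The function $e_j$ is bounded. It is also upper semicontinuous, being an infimum over linear estimators of continuous functions of the sampling times. Weak convergence therefore gives $\limsup_\ell\bar e_j\le\epsilon_j$.

For each of the finitely many $j\ge0$ with $s_j>\theta_T$, quantize $(Y_j^{(l)})_{l<\ell}$ by (11) with $\alpha=\theta_T/s_j$. This is a real vector of dimension $2\ell$ if $j>0$, and of dimension $\ell$ if $j=0$. Use the complex conjugate for $-j$, and reconstruct all other coefficients as zero. By (3), the number of messages is at most $e^{\ell rn/2}=2^{\ell TR}$.

The estimation error is orthogonal to every function of the samples. The average distortion of a quantized coefficient is therefore at most
$$\bar e_j+\frac{\theta_T}{s_j}(s_j-\bar e_j)+o(1)=\theta_T+\Big(1-\frac{\theta_T}{s_j}\Big)\bar e_j+o(1).$$
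Every other coefficient contributes $s_j$. Parseval's identity gives (4). ∎

## Appendix B

This appendix proves Lemma 5. Let $u_t\in H_J$ be the unit vector with $\langle g,u_t\rangle=g(t)/\sqrt k$ for all $g\in H_J$. Then $k\int_0^1u_tu_t^*\,dt=\mathrm{Id}$. For a finite set $\Gamma\subset\mathbb T$ and $\eta>0$, define
$$G=\sum_{t\in\Gamma}u_tu_t^*,\qquad K=\eta(G+\eta)^{-1},\qquad\kappa(t)=\langle Ku_t,u_t\rangle.$$
We have $0\preceq K\preceq\mathrm{Id}$, and $K$ decreases when points are added or $\eta$ is decreased. The ridge regression formula gives
$$\kappa(t)=\min_a\Big\{\Big\|u_t-\sum_{t'\in\Gamma}a_{t'}u_{t'}\Big\|^2+\eta\sum_{t'\in\Gamma}|a_{t'}|^2\Big\}. \tag{12}$$
Write $p=e^{-BM/4}$.

We first show that $\kappa(t)$ is moderately small with very high probability. We then use further samples to turn this into a very small mean.

**Lemma 7.** *Let $\Gamma$ be Poisson with intensity at least $Mk$, and let $\eta\le1/(4B)$. Then $\mathbb P\big(\kappa(t)>1/(2B)\big)\le p$ for every $t$.*

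*Proof:* By monotonicity, we may take the intensity to be $Mk$. Let $\lambda=Be^{C_0B}$. We claim that every unit vector $g\in H_J$ satisfies
$$k\int_0^1\Big(1-e^{-\lambda|g(t')|^2/k}\Big)dt'\ge\frac B2. \tag{13}$$
Let $F=\{\lambda|g|^2>k\}$, and note that $1-e^{-v}\ge\frac12\min\{v,1\}$ for $v\ge0$. If $k|F|>B$, the integral over $F$ proves (13). Otherwise $|F|\le B/k\le1/2$. By (6), the contribution of $\mathbb T\setminus F$ is then at least $\frac\lambda2e^{-C_0B}=B/2$. This proves the claim.

Generate $\Gamma$ as i.i.d. uniform points $t_1,\dots,t_N$, where $N$ is an independent Poisson variable of mean $Mk$. Define
$$g_0=u_t,\qquad a_i=\langle g_{i-1},u_{t_i}\rangle,\qquad g_i=g_{i-1}-a_iu_{t_i}.$$
Then $\|g_i\|^2=\|g_{i-1}\|^2-|a_i|^2$, so $\sum_i|a_i|^2\le1$. By (12),
$$\kappa(t)\le\|g_N\|^2+\frac1{4B}.$$

If $g_{i-1}\ne0$, apply (13) to $g_{i-1}/\|g_{i-1}\|$ and use $(1-v)^\lambda\le e^{-\lambda v}$. This gives
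$$\mathbb E\big[\|g_i\|^{2\lambda}\mid g_{i-1}\big]\le\Big(1-\frac B{2k}\Big)\|g_{i-1}\|^{2\lambda},$$
which also holds if $g_{i-1}=0$. Averaging over $N$ yields $\mathbb E\|g_N\|^{2\lambda}\le e^{-BM/2}$. Since $\lambda\ln(4B)=BM/4$, Markov's inequality gives
$$\mathbb P\Big(\|g_N\|^2>\frac1{4B}\Big)\le(4B)^\lambda e^{-BM/2}=p.\qquad∎$$

**Lemma 8.** *If $\Gamma$ is Poisson with intensity $2Mk$ and $\eta=e^{-BM}/(4B)$, then $\mathbb E\operatorname{tr}K\le2pk$.*

*Proof:* Let $\Phi(\mu,\eta)=k^{-1}\mathbb E\operatorname{tr}K$ at intensity $\mu k$. Conditioning on the number of points shows that $\Phi$ is continuously differentiable.

By the Sherman–Morrison formula, adding a point $t$ lowers $\operatorname{tr}K$ by $\|Ku_t\|^2/(\eta+\kappa(t))$. Differentiating the Poisson weights gives
$$\partial_\mu\Phi=-\mathbb E\int_0^1\frac{\|Ku_t\|^2}{\eta+\kappa(t)}\,dt.$$
Suppose that $\mu\ge M$ and $\eta\le1/(4B)$. By Lemma 7, for each $t$ the denominator is at most $1/B$ outside an event of probability at most $p$. The numerator is at most $1$, and its integral is $k^{-1}\operatorname{tr}K^2$. Hence
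$$\partial_\mu\Phi\le-B\big(k^{-1}\mathbb E\operatorname{tr}K^2-p\big).$$

We also have $\eta\,\partial_\eta K=K-K^2$. Therefore $\phi(s)=\Phi\big(M+s,\,e^{-Bs}/(4B)\big)$ satisfies, for $s\ge0$,
$$\phi'=\partial_\mu\Phi-B\eta\,\partial_\eta\Phi\le-B(\phi-p).$$
Since $\phi(0)\le1$, we obtain $\phi(M)\le p+e^{-BM}\le2p$. ∎

### Proof of Lemma 5

Let $m=\mathbb E\|y\|^2$, which we may assume is positive. Let $z$ be the component of $y$ orthogonal to $H_J$.

First use a batch of intensity $k$, and apply (5) with $b_j=\mathbb E|y_j|^2$ to the coefficients $j\in J$ only. The new residual is $g+z$, where $g\in H_J$ and
$$\mathbb E|g_j|^2\le m/k,\qquad j\in J. \tag{14}$$

Next use a batch $\Gamma$ of intensity $2Mk$, with $\eta$ as in Lemma 8. Form the estimate
$$\hat g=(G+\eta)^{-1}\sum_{t\in\Gamma}\frac{g(t)+z(t)}{\sqrt k}\,u_t.$$
Its error is
$$g-\hat g=Kg-(G+\eta)^{-1}\sum_{t\in\Gamma}\frac{z(t)}{\sqrt k}\,u_t. \tag{15}$$

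The law of $\Gamma$ is invariant under rotations of $\mathbb T$. Hence $\mathbb EK$ commutes with rotations and is diagonal in the Fourier basis. Since $K^2\preceq K$ and $g$ is independent of $\Gamma$, (14) and Lemma 8 give
$$\mathbb E\|Kg\|^2\le\sum_{j\in J}(\mathbb EK)_{jj}\,\mathbb E|g_j|^2\le2pm.$$

The map $a\mapsto(G+\eta)^{-1}\sum_ta_tu_t$ has squared norm at most $\sup_{v\ge0}v/(v+\eta)^2=1/(4\eta)$. The last term in (15) therefore has mean energy at most
$$\frac1{4\eta k}\,\mathbb E\sum_{t\in\Gamma}|z(t)|^2=\frac M{2\eta}\,\mathbb E\|z\|^2=2BMe^{BM}\,\mathbb E\|z\|^2.$$

The final residual is the orthogonal sum $z+(g-\hat g)$. Its mean energy is at most $4pm+\Omega\,\mathbb E\|z\|^2$, which is (9). ∎

## Appendix C

This appendix proves Theorem 6.

### A. The Upper Bound

Fix $T$, and choose $\gamma$ so that $\sum_j\gamma s_j/(1+\gamma s_j)=n$. For $\mathbf t\in\mathbb T^N$, let
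$$v_j=(e^{2\pi ijt_a})_{a\le N},\qquad\Sigma_{\mathbf t}=\sum_js_jv_jv_j^*.$$
This matrix is invertible when the points are distinct. By the Cauchy–Binet formula,
$$\mathcal Z\triangleq\sum_{N\ge0}\frac{\gamma^N}{N!}\int\det\Sigma_{\mathbf t}\,d\mathbf t=\prod_j(1+\gamma s_j).$$
Let $Q$ be the point process defined by these weights divided by $\mathcal Z$. It is rotation invariant, and its mean size is $\gamma\,\partial_\gamma\ln\mathcal Z=n$. Concatenating i.i.d. blocks of law $Q$ almost surely gives a set of density $f_s$ with block law $Q$.

Rotate $x$ by an independent uniform shift. The samples of the rotated process have covariance $\Sigma_{\mathbf t}$, and the best linear estimator of its $j$th coefficient has error
$$s_j-s_j^2v_j^*\Sigma_{\mathbf t}^{-1}v_j=s_j-s_j^2\,\partial_{s_j}\ln\det\Sigma_{\mathbf t}.$$
Since $Q$ is rotation invariant, the mean of this error bounds $\epsilon_j$. Thus
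$$\epsilon_j\le s_j-s_j^2\,\partial_{s_j}\ln\mathcal Z=\frac{s_j}{1+\gamma s_j}.$$

By (4), the distortion is at most $D=\sum_j\delta_jq_j$, where $\delta_j=\min\{s_j,\theta_T\}$ and
$$q_j=\frac{s_j(1+\gamma\theta_T)}{\theta_T(1+\gamma s_j)}\ \text{ if }s_j>\theta_T,\qquad q_j=1\ \text{ otherwise}.$$
In both cases $\delta_jq_j\ge s_j/(1+\gamma s_j)$, so $\gamma D\ge n$. If $s_j>\theta_T$, then
$$\gamma\delta_jq_j\le1+\gamma\theta_T,\qquad0\le\ln q_j\le\frac{\ln(s_j/\theta_T)}{1+\gamma\theta_T}.$$
The last inequality holds because $\ln\frac s{1+\gamma s}$ has derivative $1/(1+\gamma s)$ with respect to $\ln s$. The log-sum inequality and (3) now give
$$D\ln\frac D{d_T}\le\sum_j\delta_jq_j\ln q_j\le\frac{rn}\gamma\le rD.$$
Hence $D\le e^rd_T$. Letting $T\to\infty$ proves $\rho^\star(r)\le e^r$.

### B. The Lower Bounds

Take $f_s=1$. Let $\Lambda$ be any set of density $1$, and let $N=|\Lambda\cap[0,\tau]|=\tau+o(\tau)$. Norms in this subsection are those of $L^2[0,\tau]$.

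Let $V$ be a stationary process with spectrum $S_V$ that is jointly Gaussian with the samples. The covariance of its conditional mean has rank at most $N$. It is dominated by the covariance of $V$, whose norm is at most $\sup S_V$. Hence
$$\mathbb E\big\|\mathbb E[V\mid\text{samples}]\big\|^2\le N\sup S_V. \tag{16}$$

*Large $r$.* Let $r>1$, and let $S$ be the indicator of a centered band of width $w=r/(r-1)$. By (16), $D_\Lambda(R)\ge w-1$, while $D_X(R)=we^{-r/w}$. The ratio of these is $e^{r-1}/r$.

*Small $r$.* Let $u=r^{1/3}$. We may assume $u<1/3$, since otherwise the claimed bound is at most $1$. Set
$$w=r/u,\qquad h=2/u,\qquad X=X^0+Z.$$
Here $X^0$ has spectrum $h$ on $[-w/2,w/2]$ and zero elsewhere, and $Z$ is independent of $X^0$ with covariance $e^{-a|t|}$. We will let $a\to\infty$.

Waterfilling is the best allocation of rate across frequencies. Spreading the rate evenly over the band therefore gives
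$$D_X(R)\le1+hwe^{-u}. \tag{17}$$

Let $\Sigma_0$ and $\Sigma_Z$ be the covariance matrices of $X^0$ and $Z$ at the sampling times $t_1<\dots<t_N$. Put $\Delta_i=t_i-t_{i-1}$ and $\varrho_i=e^{-a\Delta_i}$. The Markov property of $Z$ gives
$$\operatorname{tr}(\Sigma_Z^{-1}\Sigma_0)=hw+\sum_{i=2}^N\frac{\mathbb E(X^0_{t_i}-\varrho_iX^0_{t_{i-1}})^2}{1-\varrho_i^2}.$$
The $i$th summand equals
$$hw\Big(\frac{1-\varrho_i}{1+\varrho_i}+\frac{1-\operatorname{sinc}(w\Delta_i)}{\sinh(a\Delta_i)}\Big).$$
Using $1-\operatorname{sinc}v\le2v^2$ and $v^2\le2\sinh v$ for $v\ge0$, we obtain
$$\operatorname{tr}(\Sigma_Z^{-1}\Sigma_0)\le hwN(1+4w^2/a^2). \tag{18}$$

Let $K_0$ be the covariance operator of $X^0$ on $[0,\tau]$, with eigenvalues $h\ge\mu_1\ge\mu_2\ge\cdots$. They satisfy $\sum_{i>w\tau}\mu_i=o(\tau)$ [20]. Write $X^0=K_0^{1/2}\zeta$, where $\zeta$ has i.i.d. standard Gaussian coordinates. The samples are $A\zeta+(Z_{t_i})_i$ for a linear map $A$ with $AA^*=\Sigma_0$.

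Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $\mathcal G=A^*\Sigma_Z^{-1}A$. Their sum is bounded by (18). The conditional mean $Y=\mathbb E[X^0\mid\text{samples}]$ has covariance $K_0^{1/2}\mathcal G(1+\mathcal G)^{-1}K_0^{1/2}$. Its eigenvalues therefore satisfy
$$\tilde\mu_i\le\min\Big\{\mu_i,\ \frac{hg_i}{1+g_i}\Big\}.$$

Let $\mathsf m$ be the output of any encoder. Let $v_i$ be twice the mutual information, in nats, between $\mathsf m$ and the $i$th principal component of $Y$. The components are independent, so $\sum_iv_i\le r\tau$. The scalar Gaussian DRF gives
$$\mathbb E\big\|\mathbb E[X^0\mid\mathsf m]\big\|^2\le\sum_i\tilde\mu_i(1-e^{-v_i})\le h\sum_{i\le w\tau}\psi(g_i,v_i)+o(\tau), \tag{19}$$
where $\psi(g,v)=\frac g{1+g}(1-e^{-v})$.

The function $\ln\psi$ is concave in $(\ln g,\ln v)$. Its tangent plane at $(g,v)=(h,u)$ yields
$$\psi(g,v)\le\psi(h,u)\Big(\frac gh\Big)^\alpha\Big(\frac vu\Big)^\beta,\qquad\alpha=\frac u{2+u},\quad\beta=\frac u{e^u-1}\le\frac2{2+u}.$$
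Since $\alpha+\beta\le1$, Hölder's inequality and (18) bound the right side of (19) by
$$hw\tau\,\psi(h,u)\,(1+4w^2/a^2)^\alpha+o(\tau).$$

The spectrum of $Z$ is at most $2/a$, so (16) gives $\mathbb E\|\mathbb E[Z\mid\mathsf m]\|^2\le2N/a$. The distortion of the code is at least
$$1+hw-\tau^{-1}\,\mathbb E\big\|\mathbb E[X\mid\mathsf m]\big\|^2.$$
By the triangle inequality,
$$D_\Lambda(R)\ge1+hw\big(1-\psi(h,u)\big)-o_a(1),$$
where $o_a(1)\to0$ as $a\to\infty$, uniformly in $\Lambda$.

We compare this with (17), noting that $hw=2u$:
$$\rho^\star(r)-1\ge\frac{hw(1-e^{-u})}{(1+h)(1+hw)}=r\cdot\frac2{2+u}\cdot\frac{1-e^{-u}}u\cdot\frac1{1+2u}.$$
The last three factors are at least $1-u/2$, $1-u/2$ and $1-2u$, respectively. Hence $\rho^\star(r)\ge1+r(1-3u)=1+r-3r^{4/3}$. ∎
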